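\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mv}{\rightsquigarrow}
\newcommand{\stage}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\par\smallskip}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Ex}{Ex}

\title[A short proof of Witt Nadel vanishing]
{A short proof of the Witt Nadel vanishing theorem for threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
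\subjclass[2020]{Primary 14F17; Secondary 14E30, 14G17, 14J45}
\keywords{Witt vectors, Nadel vanishing, rational curves}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nakamura and Tanaka that Nadel vanishing
holds for the Witt ideal of the non-klt locus of a threefold over a perfect field
of characteristic $p>5$. The proof is an induction on the dimension, in which log
Fano contractions are handled by an elementary argument with a covering family of
rational curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a complex projective log pair with $-(K_X+\Delta)$ ample.
Nadel's theorem says that its multiplier ideal, which is $\MO_X$ in the klt case,
has no higher cohomology. Vanishing theorems of Kodaira type break down in
characteristic $p$ \cite{Ray78}, but this consequence has counterparts for Witt
vectors. Over a perfect field, the groups $H^i(X,W\MO_{X,\Q})$ with $i>0$ vanish
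when
\begin{enumerate}
\item $X$ is a smooth Fano variety (Esnault \cite{Esn03}), or
\item $(X,\Delta)$ is a klt log Fano threefold and $p>5$
(Gongyo--Nakamura--Tanaka \cite[Theorem 1.3]{GNT19}).
\end{enumerate}
Nakamura and Tanaka extended (2) to arbitrary singularities and to the relative
setting \cite[Theorem 1.1]{NT20}. Our purpose is to give a simpler proof of their
result.

\begin{thm}[$=$ Theorem \ref{t-main}]\label{t-intro}
Let $(X,\Delta)$ be a log pair of dimension at most three over a perfect field $k$
of characteristic $p>5$, where $\Delta$ is an $\R$-divisor. Suppose that
$f:X\to Z$ is a projective morphism to a quasi-projective $k$-scheme and that
$-(K_X+\Delta)$ is nef and big over $Z$. Then
\[
R^if_*\bigl(WI_{\Nklt(X,\Delta),\Q}\bigr)=0\qquad\text{for all } i>0.
\]
\end{thm}

The Koll\'ar--Shokurov connectedness theorem and congruences for numbers of
rational points are deduced from this in \cite{NT20}; see also \cite{Nak19}. For
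other recent vanishing theorems for Witt vectors, see \cite{Bau25,BBP26}.

The original proof starts from (2). It treats del Pezzo fibrations and conic
bundles using surfaces over imperfect fields, point counts over finite fields, and
the correspondences of \cite{CR12}. It also needs a birational connectedness
theorem, and a further analysis when the non-klt locus is vertical over a curve.
Bernasconi later proved that even $R^if_*\MO_X$ vanishes for klt log Fano
contractions with $\dim Z\geq1$ \cite[Theorem 1.2]{Ber20}. This can replace part of
the argument, but it rests on the Kawamata--Viehweg vanishing for log del Pezzo
surfaces \cite{ABL22} and on the theory over imperfect fields \cite{BT22}.

We use none of these results, and we recover (2) along the way. Besides standard
facts, our inputs are the minimal model program (Theorem \ref{t-mmp}), the
$W\MO$-rationality of klt singularities (Theorem \ref{t-gnt}), and bend-and-break.
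The first two are inputs of \cite{NT20} as well. No result of \cite{NT20} is used.

\subsection{Description of the proof}
The proof has two parts.
\begin{enumerate}
\item[(A)] We treat a morphism which is a klt log Fano contraction over an open
subset of $Z$, with the Witt ideal of the complement (Section \ref{s-fano}).
\item[(B)] We reduce Theorem \ref{t-intro} to (A) and to the same theorem in lower
dimension (Section \ref{s-nadel}).
\end{enumerate}

(A) We look for two projective $Z$-morphisms $a,b:P\to X$ which induce the same map
on Witt cohomology, such that $a$ is surjective and $b(P)$ is finite over the base.
Then $a^*$ is injective because $X$ is klt, whereas $b^*$ is zero in positive
degrees. A covering family of rational curves on a suitable Mori fibre space gives
such a pair with $b(P)$ inside any prescribed horizontal divisor
(Proposition \ref{p-move}). Repeating this lowers the dimension of $b(P)$ as far as
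necessary. The singularities of the base of a fibration play no role, and the
ideal costs nothing because it comes from $Z$.

This is the main new step. It is modelled on the decomposition of the diagonal
\cite{BS83,Esn03} and on the chain arguments of Campana and
Koll\'ar--Miyaoka--Mori \cite[Chapter IV]{Kol96}, but it requires neither cycle
classes nor rational chain connectedness.

(B) Here we follow the plan of \cite[Section 4]{NT20}: we enlarge $\Delta$ to
$\Omega$ with $K_X+\Omega\sim_\R0$, pass to a dlt model, and run an MMP for the
truncated boundary. Divisorial contractions, flipping contractions and Mori fibre
spaces are all covered by one statement (Proposition \ref{p-extremal}). If the MMP
ends with a minimal model, then (A) applies to it directly.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item Except in Theorem \ref{t-main} and Lemma \ref{l-basic}, we work with
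quasi-projective schemes over an algebraically closed field $k$ of characteristic
$p>5$. Varieties are integral. Closed subsets carry the reduced structure. A
morphism \emph{has connected fibres} if its geometric fibres are connected or empty.
\item We follow \cite{KM98,Kol13} for singularities of pairs. A \emph{log pair}
$(X,\Delta)$ is a normal variety with an effective $\R$-divisor such that
$K_X+\Delta$ is $\R$-Cartier. We say that $X$ is \emph{of klt type} if some log pair
$(X,\Delta)$ is klt. By perturbing coefficients, $\Delta$ can then be taken to be a
$\Q$-divisor.
\item For an ideal $I\subset\MO_X$, the sheaf $WI\subset W\MO_X$ consists of the
Witt vectors with all coordinates in $I$. As in \cite{CR12}, the subscript $\Q$
means that we work in the abelian category of sheaves modulo those killed by a
nonzero integer (see also Remark \ref{r-convention}). For a closed subset
$N\subset X$ with ideal $I_N$, we write
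\[
\MW_{X,N}:=WI_{N,\Q},\qquad \MW_X:=\MW_{X,\emptyset}=W\MO_{X,\Q}.
\]
\end{itemize}

\subsection{Results on the minimal model program}
Projective log resolutions exist in dimension at most three \cite{CP08}.

\begin{thm}\label{t-mmp}
Let $(X,B)$ be a $\Q$-factorial dlt pair with $\dim X\leq3$.
\begin{enumerate}
\item If $X$ is projective over $Z$, then some $(K_X+B)$-MMP over $Z$ terminates,
with a model on which $K+B$ is nef over $Z$ or with a Mori fibre space over $Z$.
All its models are $\Q$-factorial and dlt.
\item The components of $\lfloor B\rfloor$ are normal. If $S\neq S'$ are two of
them, then every component of $S\cap S'$ is a log canonical centre of codimension
two, and has coefficient one in the different on $S$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[Theorem 1.1]{HNT20} and \cite[Theorem 1.1]{Tan18}. Normality in
dimension three is due to \cite{HX15}; see \cite[Theorem 2.11]{GNT19}. The rest of
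(2) concerns surface singularities \cite[Theorem 2.31]{Kol13}.
\end{proof}

\begin{lem}\label{l-fibres}
Let $h:Y\to Z$ be a projective morphism with connected fibres from a
$\Q$-factorial variety. If $G\geq0$ and $-G$ is $h$-nef, then $\Supp G$ is a union
of fibres of $h$.
\end{lem}

\begin{proof}
Otherwise some curve $C$ in a fibre meets $\Supp G$ without lying in it, and
$G\cdot C>0$.
\end{proof}

\begin{lem}\label{l-complement}
Let $(X,\Delta)$ be a log pair with $\dim X\leq3$, projective over an affine scheme
$Z$, such that $-(K_X+\Delta)$ is nef and big over $Z$. Set $N:=\Nklt(X,\Delta)$.
Then there is $\Omega\geq\Delta$ with $K_X+\Omega\sim_\R0$ such that $(X,\Omega)$
is klt outside $N$ and is not log canonical at any point of $N$.
\end{lem}

\begin{proof}
Take a log resolution $\mu:Y\to X$ and write
$K_Y+\Delta_Y=\mu^*(K_X+\Delta)$. Let $F$ be the sum of the components of
$\Delta_Y$ with coefficient at least one, so that $\mu(F)=N$. Write
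$-(K_Y+\Delta_Y)=A+E$ with $A$ ample and $E\geq0$. Moving a small multiple of $F$
from $A$ to $E$, we may assume that $F\subset\Supp E$.

Fix $0<\epsilon<1$ such that $(Y,\Delta_Y+2\epsilon E)$ is sub-klt over
$X\setminus N$. The divisor $-(K_Y+\Delta_Y+\epsilon E)$ is ample. By Bertini's
theorem, it is $\R$-linearly equivalent to some $A'\geq0$ such that
$(Y,\Delta_Y+2A')$ is sub-klt over $X\setminus N$. The average
$\Omega_Y:=\Delta_Y+\epsilon E+A'$ is then sub-klt over $X\setminus N$, and its
coefficients along $F$ exceed one. Since $K_Y+\Omega_Y\sim_\R0$, the divisor
$\Omega:=\mu_*\Omega_Y$ satisfies $K_X+\Omega\sim_\R0$ and
$K_Y+\Omega_Y=\mu^*(K_X+\Omega)$. It has the required properties.
\end{proof}

We use bend-and-break in the following form \cite{MM86},
\cite[Theorem II.5.8]{Kol96}. Let $X$ be a normal projective variety over an
algebraically closed field, $H$ a nef divisor, and $C$ a complete curve in the
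smooth locus with $K_X\cdot C<0$. Then each point of $C$ lies on a rational curve
$\Gamma$ with $H\cdot\Gamma\leq2\dim X\,(H\cdot C)/(-K_X\cdot C)$.

\begin{lem}\label{l-uniruled}
Let $g:X\to V$ be a Mori fibre space for a $\Q$-factorial log pair. Then there are
a variety $Q$ over $V$ with $\dim Q=\dim X-1$ and a dominant rational map
$Q\times\PP^1\dashrightarrow X$ over $V$.
\end{lem}

\begin{proof}
As $\rho(X/V)=1$, effective divisors are $g$-nef, so $-K_X$ is $g$-ample. Let
$L\supset K(V)$ be an uncountable algebraically closed field. The variety
$F:=(X\times_V\Spec L)_{\mathrm{red}}$ is a reduced closed fibre of $X_L\to V_L$,
and the singular locus of $X_L$ has codimension at least two in $F$. Hence a
general point of $F$ lies on a complete curve $C\subset F$ along which $X_L$ is
smooth. Compactify $X_L\to V_L$ and apply bend-and-break with $H$ the pullback of
an ample divisor on the base. Since $H\cdot C=0$, the resulting rational curves lie
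in $F$. So $F$ is uniruled \cite[Proposition IV.1.3]{Kol96}. A uniruling can be
defined over a finite extension of $K(V)$, and we spread it out.
\end{proof}

\subsection{Results on Witt vector cohomology}
The first lemma is standard (cf.\ \cite[Section 2]{BBE07}) and holds for separated
noetherian $\mathbb F_p$-schemes.

\begin{lem}\label{l-basic}
Let $N$ and $S$ be closed subsets of $X$, and let $f:X\to Z$ be proper.
\begin{enumerate}
\item $WI_\Q$ depends only on $\sqrt I$, and there is an exact sequence
\[
0\to\MW_{X,N\cup S}\to\MW_{X,N}\to\MW_{S,N\cap S}\to0.
\]
\item The sheaves $WI_N$ and $f_*WI_N$ have no higher direct images under affine
morphisms. Thus, if $R^if_*\MW_{X,N}=0$ for all $i>0$, then the same holds for
$h\circ f$ whenever $h$ is affine.
\item If $f$ has connected fibres, then $f_*\MW_X=\MW_{f(X)}$. If
$f_*\MO_X=\MO_Z$, then $f_*\MW_{X,N}=\MW_{Z,f(N)}$.
\end{enumerate}
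\end{lem}

\begin{proof}
We have $p\cdot(x_0,x_1,\dots)=(0,x_0^p,x_1^p,\dots)$. Hence $WI_\Q$ is unchanged
by taking radicals and by finite universal homeomorphisms. This gives (1) and, by
Stein factorisation, the first part of (3). The second part follows from
$f_*I_N=I_{f(N)}$. The sheaves in (2) are limits of towers of surjections whose
kernels are quasi-coherent, so they are acyclic on affine open sets.
\end{proof}

The next lemma is \cite[Proposition 4.6.1]{CR12}. We include the argument, which
comes from \cite[Theorem 2.4]{BBE07}.

\begin{lem}\label{l-excision}
Let $g:Y\to X$ be proper and let $N\subset X$ be closed. If $R^ig_*\MO_Y$ is
supported on $N$ for all $i>0$, then $R^ig_*\MW_{Y,g^{-1}(N)}=0$ for all $i>0$.
\end{lem}

\begin{proof}
Fix $i>0$, and set $I:=I_N$ and $J:=I\MO_Y$. The module $\bigoplus_mR^ig_*J^m$ is
finitely generated over $\bigoplus_mI^m$ \cite[3.3.2]{EGA} and supported on $N$, so
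one power $I^c$ kills all its graded pieces. For $m\gg0$, the image of
$R^ig_*J^{m+c}\to R^ig_*J^m$ is $I^cR^ig_*J^m=0$. Fix such an $m\geq c$. Then
$R^ig_*J^{pm}\to R^ig_*J^m$ is zero.

Over an affine open subset of $X$, let $x$ be a \v Cech $i$-cocycle of $W(J^{pm})$
for an affine cover. Its initial coordinate is $\delta y_0$ for a cochain $y_0$ of
$J^m$. Let $[y_0]$ be the Teichm\"uller lift. The $r$-th coordinate of
$\delta[y_0]$ is homogeneous of degree $p^r$ in the entries of $y_0$, so it lies in
$J^{pm}$ for $r\geq1$. Hence $x-\delta[y_0]$ is the Verschiebung of another cocycle
of $W(J^{pm})$. Iterating gives $x=\delta(y_0,y_1,\dots)$ in $W(J^m)$. Thus
$R^ig_*W(J^{pm})_\Q\to R^ig_*W(J^m)_\Q$ is zero. It is also an isomorphism by
Lemma \ref{l-basic}(1).
\end{proof}

\begin{thm}[{\cite[Theorem 1.4]{GNT19}}]\label{t-gnt}
If $\pi:Y\to X$ is a projective resolution of a threefold of klt type, then
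$R^i\pi_*\MW_Y=0$ for $i>0$.
\end{thm}

The choice of the resolution is irrelevant by \cite[Theorem 4.3.3]{CR12}. For
$N=\emptyset$, part (2) below reflects the fact that $W\MO$-rational singularities
are Witt-rational in the sense of \cite{BE08}; see
\cite[Proposition 4.4.17]{CR12}.

\begin{prop}\label{p-pullback}
Let $X$ be a normal variety with $\dim X\leq3$, and let $N\subsetneq X$ be a closed
subset such that $U:=X\setminus N$ is of klt type.
\begin{enumerate}
\item If $\pi:Y\to X$ is a projective birational morphism from a normal variety and
$\pi^{-1}(U)$ is of klt type, then $R\pi_*\MW_{Y,\pi^{-1}(N)}=\MW_{X,N}$.
\item If $a:P\to X$ is projective and surjective, then
\[
a^*:R^if_*\MW_{X,N}\to R^i(f\circ a)_*\MW_{P,a^{-1}(N)}
\]
is injective for every morphism $f:X\to Z$ and every $i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By taking a resolution of $Y$, we reduce to the case when $Y$ is smooth.
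Excellent klt surface singularities are rational \cite[Proposition 2.28]{Kol13}.
Hence the sheaves $R^i\pi_*\MO_Y$, $i>0$, are supported on $N\cup\Sigma$ for a
finite set of closed points $\Sigma\subset U$, which is empty if $\dim X\leq2$.
The assertion holds on $X\setminus\Sigma$ by Lemma \ref{l-excision}. If
$\dim X=3$, it holds on $U$ by Theorem \ref{t-gnt}. These open sets cover $X$.

(2) We may replace $P$ by a subvariety which is generically finite onto $X$. By
flattening \cite[I.5.2.2]{RG71}, its strict transform over some blow-up of $X$ is
flat, hence finite. So there are a resolution $Y\to X$ and a finite surjection
$q:Y'\to Y$ from a normal variety such that $Y'\to X$ factors through $P$. We may
assume that $K(Y')/K(Y)$ is a normal extension, with automorphism group $\Gamma$.
Choose $e$ such that $(K(Y')^\Gamma)^{p^e}\subset K(Y)$, and let $M$ and $M'$ be
the preimages of $N$ in $Y$ and $Y'$. As $Y$ is normal,
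$x\mapsto p^e\sum_{\gamma\in\Gamma}\gamma x$ maps $q_*WI_{M'}$ to $WI_M$. On $WI_M$
it is multiplication by $p^e|\Gamma|$. Thus $\MW_{Y,M}$ is a direct summand of
$Rq_*\MW_{Y',M'}$. By (1), pullback from $X$ to $Y'$ is injective, and hence so is
$a^*$.
\end{proof}

\begin{rem}\label{r-convention}
Vanishing in our sense implies vanishing after $\otimes_{\mathbb Z}\Q$. For
Theorem \ref{t-gnt} the two are equivalent. Indeed, with $\Sigma$ as above for
$N=\emptyset$, Lemma \ref{l-excision} identifies $R^i\pi_*W\MO_Y$ up to bounded
torsion with $H^i(\pi^{-1}(\Sigma),W\MO)$, whose torsion is bounded
\cite[Proposition 2.10]{BBE07}.
\end{rem}

\section{Vanishing for log Fano contractions over an open subset}\label{s-fano}

In this section, we fix an affine scheme $Z$ and an open subset $Z^\circ$. For a
projective morphism $\varphi:P\to Z$, we set
\[
P^\circ:=\varphi^{-1}(Z^\circ),\qquad
\MH^i(P):=R^i\varphi_*\MW_{P,P\setminus P^\circ}.
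\]
Each $\MH^i$ is a contravariant functor on projective $Z$-schemes. Our goal is the
following.

\begin{thm}\label{t-fano}
Let $f:X\to Z$ be a projective morphism from a normal variety with $\dim X\leq3$,
such that $f_*\MO_X=\MO_Z$. Assume that
\begin{itemize}
\item[$(\star)$] $X^\circ$ is $\Q$-factorial, and there is a klt pair
$(X^\circ,\Omega)$ such that $K_{X^\circ}+\Omega\sim_\R0$ and $\Omega$ is big over
$Z^\circ$.
\end{itemize}
Then $\MH^i(X)=0$ for $i>0$.
\end{thm}

We shall run MMPs on $X^\circ$ over $Z^\circ$. We always write the output as
$X'^\circ$, where $X'$ is any normal compactification which is projective over $Z$.
Then $X'$ satisfies the hypotheses of Theorem \ref{t-fano}, with the push-forward
of $\Omega$. If $Y$ is a common resolution of $X$ and $X'$, then
Proposition \ref{p-pullback}(1) shows that pullback gives isomorphisms
\begin{equation}\label{e-birational}
\MH^i(X)\xrightarrow{\ \sim\ }\MH^i(Y)\xleftarrow{\ \sim\ }\MH^i(X').
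\end{equation}

\subsection{Moving closed subsets}

\begin{dfn}
Let $T$ and $T'$ be closed subsets of a projective $Z$-scheme $Y$. We write
$T\mv T'$ if there are a projective $Z$-scheme $P$ and $Z$-morphisms $a,b:P\to Y$
such that
\[
T\subset a(P),\qquad b(P)\subset T',\qquad
a^*=b^*:\MH^i(Y)\to\MH^i(P)\ \text{ for all } i.
\]
\end{dfn}

The last condition persists when $P$ is replaced by a projective $P$-scheme. In
particular, we may always take $P$ to be reduced.

\begin{lem}\label{l-move}
Let $q:Y\to Y'$ be a morphism of projective $Z$-schemes, and let $T,T',T''$ be
closed subsets of $Y$.
\begin{enumerate}
\item If $T\mv T'$ and $T'\mv T''$, then $T\mv T''$.
\item If $T\mv T'$ in $Y$, then $q(T)\mv q(T')$ in $Y'$.
\item If $q^*:\MH^i(Y')\to\MH^i(Y)$ is an isomorphism for all $i$ and
$q(T)\subset q(T')$, then $T\mv T'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(P,a,b)$ and $(P',a',b')$ give the two relations. The projection
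$P\times_{b,Y,a'}P'\to P$ is surjective, and
$(a\,\mathrm{pr}_1)^*=(b\,\mathrm{pr}_1)^*=(a'\mathrm{pr}_2)^*=(b'\mathrm{pr}_2)^*$.

(2) Compose $a$ and $b$ with $q$.

(3) Take $P:=T\times_{Y'}T'$ with its two projections $a$ and $b$. Then $a(P)=T$,
and $qa=qb$ implies $a^*=b^*$.
\end{proof}

\begin{prop}\label{p-move}
Let $X$ be as in Theorem \ref{t-fano}. Then $X\mv D$ for every prime divisor $D$ on
$X$ which dominates $Z$.
\end{prop}

\begin{proof}
Since $\Omega$ is big, $\Omega\sim_\R\delta D^\circ+E$ for some $\delta>0$ and
$E\geq0$. Replacing $\Omega$ by $(1-t)\Omega+t(\delta D^\circ+E)$ for small $t>0$,
we may assume that $\Omega\geq\epsilon D^\circ$ with $\epsilon>0$. Run an MMP over
$Z^\circ$ for
\[
K_{X^\circ}+\Omega-\epsilon D^\circ\sim_\R-\epsilon D^\circ.
\]
The transform of $D$ is positive on each contracted ray, so it is never contracted.
Let $D'\subset X'$ be its transform on the output. As $D'$ dominates $Z$,
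Lemma \ref{l-fibres} shows that $-D'^\circ$ is not nef over $Z^\circ$. We therefore
obtain a Mori fibre space $g:X'^\circ\to V$ over $Z^\circ$, and $D'^\circ$ is
$g$-ample.

Take $Q\times\PP^1\dashrightarrow X'^\circ$ as in Lemma \ref{l-uniruled}. This map
is generically finite, so a general $\{t\}\times\PP^1$ is sent onto a curve in a
fibre of $g$. Such a curve meets $D'$. Replace $Q$ by a smooth birational model
which is projective over $Z$. Let $\mu:Y\to X$ and $\mu':Y\to X'$ be a common
resolution, and let $\widetilde Y\to Q\times\PP^1$ be a resolution such that the
induced map $e:\widetilde Y\to Y$ is a morphism. Note that $e$ is surjective.

By Proposition \ref{p-pullback}(1) and Lemma \ref{l-excision}, the morphism
$q:\widetilde Y\to Q$ induces isomorphisms
\[
\MH^i(Q)\simeq\MH^i(Q\times\PP^1)\simeq\MH^i(\widetilde Y).
\]
The closed set $e^{-1}(\mu'^{-1}(D'))$ meets the general fibre of $q$, so it maps
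onto $Q$. Hence $\widetilde Y\mv e^{-1}(\mu'^{-1}(D'))$ by Lemma \ref{l-move}(3).
Applying $e$, we get $Y\mv\mu'^{-1}(D')$.

Let $D_Y$ be the strict transform of $D$ on $Y$. By \eqref{e-birational} and
Lemma \ref{l-move}(3) for $\mu'$, we have $\mu'^{-1}(D')\mv D_Y$. Thus $Y\mv D_Y$,
and applying $\mu$ gives $X\mv D$.
\end{proof}

\subsection{Proof of the vanishing for log Fano contractions}

\begin{proof}[Proof of Theorem \ref{t-fano}]
Fix $i>0$. If $f$ is birational, then $(Z^\circ,f_*\Omega)$ is a klt pair, because
$K_{X^\circ}+\Omega\sim_\R0$. In this case $\MH^i(X)=0$ by
Proposition \ref{p-pullback}(1).

Assume that $\dim X>\dim Z$. It is enough to find a closed subset $T\subset X$ such
that
\begin{equation}\label{e-goal}
X\mv T\qquad\text{and}\qquad T^\circ\to Z^\circ\text{ is finite}.
\end{equation}
Indeed, let $(P,a,b)$ give this relation. Then $a^*$ is injective on $\MH^i(X)$ by
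Proposition \ref{p-pullback}(2). It equals $b^*$, which factors through $\MH^i(T)$,
and $\MH^i(T)=0$ by Lemma \ref{l-excision}.

\stage{Case 1}{$\dim Z\leq1$.}
Let $T$ be a minimal closed subset with $X\mv T$, and let $(P,a,b)$ give the
relation. Passing to a closed subscheme of $P$, we may assume that $P$ is a variety
and that $a$ is generically finite and surjective. By minimality, $T=b(P)$. So $T$
is a variety dominating $Z$.

Suppose that $\dim T>\dim Z$. Then infinitely many prime divisors $T'\subset T$
dominate $Z$. Each is set-theoretically principal near its generic point, and hence
is the image of a prime divisor $P'\subset P$. Since $a$ contracts only finitely
many divisors, we can choose $T'$ so that $D:=a(P')$ is a divisor. It dominates
$Z$, and restricting $a$ and $b$ to $P'$ shows that $D\mv T'$.
Proposition \ref{p-move} now gives $X\mv D\mv T'$, against the minimality of $T$.

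Thus $\dim T=\dim Z\leq1$. So $T\to Z$ is finite and \eqref{e-goal} holds.

\stage{Case 2}{$\dim Z=2$ and $\dim X=3$.}
We first remove the two-dimensional fibres. Let $E$ be the sum of the finitely many
prime divisors on $X^\circ$ which map to points. Run an MMP over $Z^\circ$ for
$K_{X^\circ}+\Omega+\epsilon E\sim_\R\epsilon E$, with $\epsilon>0$ small. As $E$
is effective, its push-forward $E'$ on the output is nef over $Z^\circ$. The
normalisation of a general hyperplane section is generically finite over $Z^\circ$,
and $E'$ restricts to an effective exceptional nef divisor on it. This restriction
is zero by the negativity lemma \cite[Lemma 3.39]{KM98}. Since the components of
$E'$ are projective surfaces, it follows that $E'=0$. By \eqref{e-birational}, we
may therefore assume that all fibres of $X^\circ\to Z^\circ$ are curves.

Embed $X^\circ$ in a projective space. Containing a given curve imposes at least
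three linear conditions on quadrics, and $\dim Z=2$. So a general quadric contains
no component of any fibre. Let $T$ be the closure of a component of its
intersection with $X^\circ$. Then $T$ is a prime divisor and $T^\circ\to Z^\circ$
is finite and surjective. Hence \eqref{e-goal} holds by Proposition \ref{p-move}.
\end{proof}

\section{Nadel vanishing for the Witt ideal of the non-klt locus}\label{s-nadel}

In Subsection \ref{ss-extremal} we study one step of an MMP, and in
Subsection \ref{ss-main} we deduce the main theorem.

\subsection{Extremal contractions}\label{ss-extremal}
Let $(X,B)$ be a $\Q$-factorial dlt pair with $\dim X\leq3$, and set
$N:=\lfloor B\rfloor$. Let $g:X\to V$ be a divisorial contraction, a flipping
contraction, or a Mori fibre space occurring in a $(K_X+B)$-MMP. In the birational
cases, $g^+:X^+\to V$ denotes the flip if $g$ is small and the identity of $V$
otherwise. A superscript $+$ denotes push-forward of divisors to $X^+$.

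\begin{lem}\label{l-connected}
The morphism $N\to V$ has connected fibres.
\end{lem}

\begin{proof}
Let $F=g^{-1}(v)$ be a closed fibre, which we may assume to have positive
dimension. Since $\rho(X/V)=1$, Lemma \ref{l-fibres} shows that a component of $N$
which is not $g$-ample either contains $F$ or is disjoint from it. So it suffices
to show that $P\cap F$ is connected, where $P$ is the union of the $g$-ample
components of $N$. We may assume that $P\neq\emptyset$.

\stage{Case 1}{$g$ is a Mori fibre space.}
The geometric generic fibre of $P\to V$ is connected. Indeed, if $g$ has relative
dimension at least two, it supports an ample divisor on an irreducible projective
scheme of dimension at least two. Otherwise the generic fibre $X_\eta$ is a curve,
and $\deg P|_{X_\eta}<-\deg K_{X_\eta}\leq2$, so $P|_{X_\eta}$ is a rational point.

Every component of $P$ dominates $V$. Hence, in the Stein factorisation
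$P\to V'\to V$, the scheme $V'$ is integral and $K(V')/K(V)$ is purely inseparable.
As $V$ is normal, $V'\to V$ is bijective. So $P\cap F$ is connected.

\stage{Case 2}{$g$ is birational.}
Let $S$ be a component of $P$. It meets $F$ and is not $g$-exceptional. The divisor
$-S^+$ is $g^+$-ample, so $S^+=(g^+)^{-1}(g(S))$ by Lemma \ref{l-fibres}. Thus
$S^+\to g(S)$ has connected fibres. Since $S^+$ is normal, the normalisation of
$g(S)$ is bijective. By Zariski's main theorem, the birational morphism $S\to g(S)$
also has connected fibres. So $S\cap F$ is connected.

It remains to show that two components $S_1\neq S_2$ of $P$ meet on $F$. Both
$S_1^+$ and $S_2^+$ contain $(g^+)^{-1}(v)$, so some component $C$ of
$S_1^+\cap S_2^+$ satisfies $v\in g^+(C)$. By Theorem \ref{t-mmp}(2), $C$ is a log
canonical centre of $(X^+,B^+)$. The pair $(X,B)$ is log canonical, and
discrepancies over $g(\Ex(g))$ strictly increase from $X$ to $X^+$
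\cite[Lemma 3.38]{KM98}. Hence $g^+(C)\not\subset g(\Ex(g))$. So $C$ has a strict
transform in $S_1\cap S_2$ with the same image in $V$, and this meets $F$.
\end{proof}

\begin{prop}\label{p-extremal}
If Theorem \ref{t-intro} holds in dimension $\dim X-1$, then
\[
Rg_*\MW_{X,N}=\MW_{V,g(N)}.
\]
\end{prop}

\begin{proof}
Write $N=S_1+\dots+S_m$ as a sum of prime divisors. For $0\leq j\leq m$ and small
$\epsilon>0$, set
\[
N_j:=S_1+\dots+S_j,\qquad B_j:=B-\epsilon(N-N_j).
\]
Then $(X,B_j)$ is dlt, $\lfloor B_j\rfloor=N_j$, and $-(K_X+B_j)$ is $g$-ample.
As $(X,B_0)$ is klt, Lemma \ref{l-complement} gives $(\star)$ over each affine open
subset of $V$. Theorem \ref{t-fano}, with $Z^\circ=Z$, yields
\begin{equation}\label{e-klt}
R^ig_*\MW_X=0\qquad(i>0).
\end{equation}

For $j\geq1$, write $(K_X+B_j)|_{S_j}=K_{S_j}+\Theta_j$. The pair $(X,B_j)$ is plt
outside $N_{j-1}$. By adjunction and Theorem \ref{t-mmp}(2), $(S_j,\Theta_j)$ is a
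log pair with non-klt locus $S_j\cap N_{j-1}$. By hypothesis, the last term of
\[
0\to\MW_{X,N_j}\to\MW_{X,N_{j-1}}\to\MW_{S_j,S_j\cap N_{j-1}}\to0
\]
has no higher direct images on $V$. Starting from \eqref{e-klt}, we obtain
$R^ig_*\MW_{X,N}=0$ for $i\geq2$.

By \eqref{e-klt} again, $R^1g_*\MW_{X,N}$ is the cokernel of
$g_*\MW_X\to g_*\MW_N$. Lemmas \ref{l-connected} and \ref{l-basic}(3) identify this
map with the surjection $\MW_V\to\MW_{g(N)}$. Its kernel is $\MW_{V,g(N)}$, and the
assertion follows.
\end{proof}

\subsection{Proof of the main theorem}\label{ss-main}

\begin{thm}\label{t-main}
Let $(X,\Delta)$ be a log pair of dimension at most three over a perfect field $k$
of characteristic $p>5$, and set $N:=\Nklt(X,\Delta)$. Suppose that $f:X\to Z$ is a
projective morphism to a quasi-projective $k$-scheme and that $-(K_X+\Delta)$ is
nef and big over $Z$. Then $R^if_*\MW_{X,N}=0$ for all $i>0$.
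\end{thm}

\begin{proof}
We use induction on $\dim X$. The case $\dim X=0$ is trivial.

\stage{Step 1}{We may assume that $k$ is algebraically closed, that $Z$ is affine,
and that $f_*\MO_X=\MO_Z$.}
Set $I:=I_N$. The natural map
$W_m(I)\otimes_{W(k)}W(\overline k)\to W_m(I\otimes_k\overline k)$ is bijective for
each $m$. Indeed, $W(\overline k)$ is flat over $W(k)$, and on the $r$-th graded
piece of the Verschiebung filtration the map is the bijection
$x\otimes\lambda\mapsto x\otimes\lambda^{p^r}$. Moreover $W(k)\to W(\overline k)$
has a $W(k)$-linear retraction, since $W(\overline k)$ is the completion of the
free module on lifts of a $k$-basis of $\overline k$ containing $1$. Taking the
limit over $m$, we see that $WI$ is a direct summand of $W(I\otimes_k\overline k)$.

The hypotheses hold on each component of $X_{\overline k}$, and a log resolution
shows that the non-klt locus there is $N_{\overline k}$. Applying
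Lemma \ref{l-basic}(2) to $X_{\overline k}\to X$ and $Z_{\overline k}\to Z$, we
reduce to $k=\overline k$. The same lemma lets us pass to the Stein factorisation,
and the assertion is local on $Z$.

\stage{Step 2}{We may replace the hypothesis on $\Delta$ and the definition of $N$
by the following condition.}
\begin{itemize}
\item[$(\dagger)$] There are a $\Q$-factorial dlt pair $(X,B)$ and an $\R$-divisor
$G\geq0$ such that $B$ is big over $Z$,
\[
K_X+B+G\sim_\R0,\qquad\text{and}\qquad N=\lfloor B\rfloor=\Supp G.
\]
\end{itemize}

Take $\Omega$ as in Lemma \ref{l-complement}, and let $\Omega^{\wedge1}$ be
obtained by lowering to one all coefficients larger than one. On a log resolution
of $(X,\Omega)$, take as boundary the strict transform of $\Omega^{\wedge1}$ plus
the reduced exceptional divisor, and run an MMP over $X$. We obtain a projective
birational morphism $\pi:Y\to X$ and a $\Q$-factorial dlt pair $(Y,B)$ such that
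$K_Y+B$ is $\pi$-nef. Define $G$ by
\[
K_Y+B+G=\pi^*(K_X+\Omega)\sim_\R0.
\]
Then $-G$ is $\pi$-nef and $\pi_*G=\Omega-\Omega^{\wedge1}\geq0$, so $G\geq0$ by
the negativity lemma. We claim that
\[
\Supp G\subset\lfloor B\rfloor\subset\pi^{-1}(N)
\subset\pi^{-1}(\pi(\Supp G))=\Supp G.
\]
The first inclusion holds by construction. The second holds because $(X,\Omega)$ is
klt outside $N$. For the third, note that $(X,\Omega)$ is log canonical outside
$\pi(\Supp G)$, but not at any point of $N$. The equality is Lemma \ref{l-fibres}.

The support of $B$ contains that of the effective big divisor
$\pi^*(\Omega-\Delta)$, so $B$ is big over $Z$. Thus $Y$ and $\pi^{-1}(N)$ satisfy
$(\dagger)$. By Proposition \ref{p-pullback}(1), we may replace $(X,N)$ by
$(Y,\pi^{-1}(N))$.

\stage{Step 3}{Each birational step of a $(K_X+B)$-MMP over $Z$ preserves
$(\dagger)$ and the sheaves $R^if_*\MW_{X,N}$.}
We use the notation of Subsection \ref{ss-extremal}. Condition $(\dagger)$ passes
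to $X^+$ by push-forward. The pairs $(X,B+G)$ and $(X^+,B^++G^+)$ are crepant
pullbacks of one pair on $V$. Hence their non-klt loci $N$ and $N^+$ have the same
image $N_V\subset V$.

As $-G^+$ is $g^+$-ample, $N^+$ contains every positive-dimensional fibre of $g^+$.
So $N^+=(g^+)^{-1}(N_V)$, and $g^+$ is an isomorphism over $V\setminus N_V$.
Proposition \ref{p-extremal} and Lemma \ref{l-excision} give
\[
Rg_*\MW_{X,N}=\MW_{V,N_V}=Rg^+_*\MW_{X^+,N^+}.
\]
Pushing forward to $Z$ proves Step 3.

\stage{Step 4}{The vanishing holds on the output of this MMP.}
Suppose that there is a $(K_X+B)$-Mori fibre space $g:X\to V$ over $Z$. Then $G$ is
$g$-ample, so $g(N)=V$. By Proposition \ref{p-extremal},
$Rg_*\MW_{X,N}=\MW_{V,V}=0$, and hence $Rf_*\MW_{X,N}=0$.

Otherwise $-G\sim_\R K_X+B$ is $f$-nef. By Lemma \ref{l-fibres}, we have
$X\setminus N=f^{-1}(Z^\circ)$ for $Z^\circ:=Z\setminus f(N)$. On this open set,
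$(X,B)$ is klt, $K_X+B\sim_\R0$, and $B$ is big over $Z^\circ$. This is $(\star)$,
so Theorem \ref{t-fano} gives $R^if_*\MW_{X,N}=0$ for $i>0$.
\end{proof}

\end{document}
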